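\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diff}{\mathrm{Diff}^1(M)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of Shinohara's index theorem for wild homoclinic classes in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shinohara proved that, for $C^1$-generic diffeomorphisms in dimension three, a wild homoclinic class with a volume-expanding saddle of index one also has a saddle of index two. We give a short proof. The heterodimensional cycle on which the theorem rests is obtained from linear algebra and one explicit perturbation along a periodic orbit.
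\end{abstract}

\setcounter{section}{-1}
\section{Notations}

\subsection{Periodic points and homoclinic classes}
Let $M$ be a closed Riemannian manifold of dimension three and let $f\in\Diff$. The \emph{index} of a hyperbolic periodic point $P$ is its unstable dimension. If $P$ has period $p$ and $|\det df^p(P)|>1$, it is \emph{volume-expanding}. We write $W^s(P)$ and $W^u(P)$ for the invariant manifolds of the orbit $\cO(P)$, and $P(g)$ for the continuation of $P$. The closure of the transverse intersections of these two manifolds is the \emph{homoclinic class} $H(P)$. It is \emph{non-trivial} if it differs from $\cO(P)$. Two saddles are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other.

We use two classical consequences of the Birkhoff--Smale theorem.
\begin{itemize}
\item[(H1)] $H(P)$ is the $\omega$-limit set of one of its points.
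\item[(H2)] A transverse homoclinic point $x\notin\cO(P)$ is the limit of periodic points $Q_k$ which are homoclinically related to $P$ and lie, together with $x$, in one hyperbolic set. Their periods tend to infinity, and the proportion of $\cO(Q_k)$ lying in any given neighborhood of $\cO(P)$ tends to one.
\end{itemize}
The $Q_k$ are obtained by shadowing longer and longer pieces of the orbit of $x$.

\subsection{Dominated splittings and perturbations of the derivative}
A \emph{dominated splitting} over an invariant set is a $df$-invariant splitting $E\oplus F$, with constant non-zero dimensions, such that for some $m\ge1$
\begin{equation}\label{e:dom}
\frac{|df^m w|}{|w|}\le\frac12\,\frac{|df^m u|}{|u|}
\end{equation}
at every point $x$ of the set and for all non-zero $w\in E_x$, $u\in F_x$. The class $H(P)$ is \emph{wild} if $H(P(g))$ has no dominated splitting for any $g$ in some neighborhood of $f$.

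Let $0<\eps<1$, $\ell\ge1$ and $x\in M$, and put $A_i=df(f^i(x))$. We denote by $\cT_{\eps,\ell}(x)$ the set of $T\in GL(T_xM)$ for which there are linear maps $S_i$ of $T_{f^i(x)}M$ with
\begin{equation}\label{e:T}
A_{\ell-1}S_{\ell-1}\cdots A_0S_0=df^\ell(x)\,T,\qquad \|S_i-I\|<\eps .
\end{equation}
This set increases with $\ell$. The condition $T\in\cT_{\eps,\ell}(x)$ is open in $(x,T)$, since we can extend $S_1,\dots,S_{\ell-1}$ continuously and solve \eqref{e:T} for $S_0$.

We call $x$ \emph{$(\eps,\ell)$-controllable} if for any two lines $L,L'\subset T_xM$ through the origin, some $T\in\cT_{\eps,\ell}(x)$ satisfies $TL=L'$. The existence of such a $T$ is an open condition on $(x,L,L')$, and the pairs of lines form a compact space. Hence the $(\eps,\ell)$-controllable points form an open set.

\subsection{Chain recurrence and cycles}
Two points are \emph{chain equivalent} if, for every $\delta>0$, there are $\delta$-pseudo-orbits from each to the other. The resulting classes are the \emph{chain recurrence classes}. Two transitive hyperbolic sets of different indices form a \emph{heterodimensional cycle} if the unstable set of each meets the stable set of the other. All their points are then chain equivalent. The cycle is \emph{robust} if the continuations of the two sets form a cycle for every $C^1$-nearby diffeomorphism.

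\section{Introduction}

Bonatti, D\'iaz and Pujals \cite{BDP} showed that when a homoclinic class has no dominated splitting, a small perturbation changes the index of one of its periodic points. That point may leave the class in the process. This raises the question: \emph{can the new index be found inside the class?} Shinohara \cite[Theorem 1.1]{Sh} gave the following answer for wild classes. We state it without requiring the lack of domination to be robust.

\begin{theorem}\label{t:main}
There is a residual subset of $\Diff$ on which the following holds. If a homoclinic class has no dominated splitting (in particular, if it is wild) and contains a volume-expanding hyperbolic periodic point of index one, then it contains a hyperbolic periodic point of index two.
\end{theorem}

As in \cite{Sh}, it follows from a perturbation statement.

\begin{theorem}\label{t:cycle}
Let $P$ be a volume-expanding hyperbolic periodic point of $f\in\Diff$ of index one, and suppose that $H(P)$ has no dominated splitting. Then every neighborhood of $f$ contains a diffeomorphism $g$ with a robust heterodimensional cycle between two transitive hyperbolic sets, one containing $P(g)$ and the other containing a periodic point of index two.
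\end{theorem}

Both statements are known, and our contribution is the proof. Let us recall the earlier ones. Shinohara first makes the stable derivative of a saddle a homothety, using the transitions of \cite{BDP} and Gourmelon's isotopic Franks' lemma \cite{G2}. He then creates a tangency by \cite{G1}, puts it in an affine normal form and computes its unfolding. Bonatti, Crovisier, D\'iaz and Gourmelon \cite[Theorem 1]{BCDG} proved a more general result, valid in higher dimensions and under a weaker condition on the multipliers. We do not reprove that generalization. Their proof uses \cite{G1,G2} and the work of Bochi and Bonatti \cite{BB}, and passes through weak exponents, non-real multipliers and strong homoclinic intersections. In both papers the cycle is made robust by the theorem of Bonatti, D\'iaz and Kiriki \cite{BDK}, and generic conclusions rely on Bonatti and Crovisier \cite{BC}.

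We keep these two final steps and replace everything before them by an elementary argument. The idea is to perturb a very long periodic orbit along a segment of \emph{fixed} length, so that its index jumps from one to two and its multipliers are far from the unit circle both before and after. The return map is then nonlinear only in a shell whose radii have a fixed ratio. The multipliers are so strong that some unstable orbit jumps over the shell. A chosen orbit coming from $P$ visits the shell just once, and on that visit we send it onto the new stable line. These two orbits yield the cycle. We need no isotopy of cocycles and no unfolding of a tangency, and we do not distinguish real from non-real multipliers.

Several ingredients have earlier sources. Lemma \ref{l:exchange} is the exchange of directions that goes back to Ma\~n\'e \cite{M}; see \cite[Proposition 7.1]{BV} and \cite[Lemma 3.4]{B}. Lemma \ref{l:control} is close to \cite[Lemma 3.3]{B}, which makes two subspaces of complementary dimensions meet. To send a line to a line we adapt an argument behind Selgrade's theorem \cite{Se}. Lemma \ref{l:spectrum} is a linear form of the familiar change of index near a tangency; see for instance \cite{R}. Our perturbation consists of two nested copies of the one of Franks \cite{F}. Nested perturbations are used to control invariant manifolds in \cite{G2} and \cite{BS}, where they follow a path of cocycles.

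In Section \ref{s:outline} we reduce both theorems to two propositions, which are proved in Sections \ref{s:select} and \ref{s:cycle}.

\section{Outline of the proof}\label{s:outline}

The following definition describes the periodic point that we shall perturb.

\begin{definition}
Let $Q$ be a hyperbolic periodic point of index one and period $n>\ell$, with splitting $T_QM=E^s\oplus E^u$, and put $A=df^n(Q)$. For $\kappa,\Lambda\ge1$, we call $Q$ \emph{$(\eps,\ell,\kappa,\Lambda)$-switchable} if:
\begin{itemize}
\item[(S1)] $Q$ is $(\eps,\ell)$-controllable;
\item[(S2)] both projections of the splitting have norm at most $\kappa$, and $\|A|_{E^s}\|<1/\Lambda$;
\item[(S3)] for some $T\in\cT_{\eps,\ell}(Q)$, the map $AT$ has one eigenvalue of modulus less than $1/\Lambda$ and two of modulus greater than $\Lambda$.
\end{itemize}
\end{definition}

The first proposition finds such points for $f$ itself. It is essential that $\ell$ and $\kappa$ do not depend on $\Lambda$.

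\begin{proposition}\label{p:select}
Let $f$ and $P$ be as in Theorem \ref{t:cycle}. For every $\eps\in(0,1)$ there are $\ell$ and $\kappa$ such that, for every $\Lambda$, some $(\eps,\ell,\kappa,\Lambda)$-switchable point $Q\notin\cO(P)$ is homoclinically related to $P$.
\end{proposition}

The second one turns a switchable point into a cycle.

\begin{proposition}\label{p:cycle}
Let $\cU$ be a neighborhood of $f\in\Diff$. There is $\eps\in(0,1)$ such that for all $\ell$ and $\kappa$ there is $\Lambda$ with the following property. Suppose that an $(\eps,\ell,\kappa,\Lambda)$-switchable point $Q$ is homoclinically related to a saddle $P\notin\cO(Q)$. Then there is $g\in\cU$, equal to $f$ near $\cO(P)$, for which $Q$ is a hyperbolic periodic point of index two and the orbits of $P$ and $Q$ form a heterodimensional cycle.
\end{proposition}

Apart from textbook facts, we quote only the next two results.

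\begin{lemma}[{\cite[Theorem 1]{BDK}}]\label{l:BDK}
Suppose that the orbits of two saddles whose indices differ by one form a heterodimensional cycle, and that one of their homoclinic classes is non-trivial. Then an arbitrarily $C^1$-small perturbation has a robust heterodimensional cycle between transitive hyperbolic sets containing the continuations of the two saddles.
\end{lemma}

\begin{lemma}[{\cite[Remarque 1.10]{BC}}]\label{l:BC}
For $f$ in a residual set $\mathcal R_0\subset\Diff$, the chain recurrence class of each hyperbolic periodic point is its homoclinic class.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:cycle}]
The orbit of a saddle has a dominated splitting, so $H(P)$ is non-trivial. It remains so on a small open neighborhood $\cU$ of $f$. Choose in turn $\eps$ by Proposition \ref{p:cycle}, $\ell$ and $\kappa$ by Proposition \ref{p:select}, $\Lambda$ by Proposition \ref{p:cycle}, and $Q$ by Proposition \ref{p:select}. We obtain $g\in\cU$ with a cycle to which Lemma \ref{l:BDK} applies.
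\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $U$ in a countable base of $M$ and $p\ge1$, consider the diffeomorphisms $g$ for which some fixed point of $g^p$ in $U$ is chain equivalent to a hyperbolic periodic point of index two. Let $\cV_{U,p}$ be the interior of this set. The boundary of an open set is nowhere dense, so
\[
\mathcal R=\mathcal R_0\setminus\bigcup_{U,p}\partial\cV_{U,p}
\]
is residual. Let $f\in\mathcal R$ have a class as in the statement, and let $P$ be a volume-expanding point of index one in it, of period $p$. By Lemma \ref{l:BC} the class equals $H(P)$. Choose $U\ni P$ containing no other fixed point of $f^p$. Theorem \ref{t:cycle} shows that $f\in\overline{\cV_{U,p}}$, and therefore $f\in\cV_{U,p}$. Thus $P$ is chain equivalent to a hyperbolic periodic point of index two, which lies in $H(P)$ by Lemma \ref{l:BC}.
\end{proof}

\section{Selection of a switchable point}\label{s:select}

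\subsection{Strategy for the proof of Proposition \ref{p:select}}
We use two lemmas. The first exploits the lack of domination, and the second the expansion of volume.

\begin{lemma}\label{l:control}
If $\omega(z)$ has no dominated splitting, then for every $\eps\in(0,1)$ the point $z$ is $(\eps,\ell)$-controllable for some $\ell$.
\end{lemma}

\begin{lemma}\label{l:spectrum}
Let $V=E^s\oplus E^u$ with $\dim E^s=2$ and $\dim E^u=1$. Let $\Phi_k\in GL(V)$ preserve both subspaces, with $\|\Phi_k|_{E^s}\|\to0$ and $|\det\Phi_k|\ge1$. Let $\cT\subset GL(V)$ be an open set containing a map that sends $E^u$ into $E^s$. Then there is $T\in\cT$ such that, along a subsequence, one eigenvalue of $\Phi_kT$ tends to zero and the other two tend to infinity in modulus.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:select}]
By (H1) and Lemma \ref{l:control}, for some $\ell$ the open set of $(\eps,\ell)$-controllable points meets $H(P)$. As $H(P)$ is non-trivial, this set contains a transverse homoclinic point $x\notin\cO(P)$. Take $Q_k\to x$ as in (H2), and let $\Phi_k$ be the derivative at $Q_k$ over one period. For large $k$, the period exceeds $\ell$, we have $Q_k\notin\cO(P)$, and (S1) holds.

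By uniform hyperbolicity, $\|\Phi_k|_{E^s}\|\to0$ and the splittings at $Q_k$ converge to the one at $x$. So there is $\kappa$ such that, for each $\Lambda$, (S2) holds for large $k$.

Let $p$ be the period of $P$. The continuous function $\log|\det df^p|$ is positive on $\cO(P)$, and its sum over $\cO(Q_k)$ is $p\log|\det\Phi_k|$. By (H2), $|\det\Phi_k|>1$ for large $k$. Identify $T_{Q_k}M$ with $T_xM$ by isomorphisms which respect the splittings and tend to the identity in a chart. Since $x$ is controllable, Lemma \ref{l:spectrum} applies to $\cT=\cT_{\eps,\ell}(x)$. By openness, the resulting $T$ belongs to $\cT_{\eps,\ell}(Q_k)$ for large $k$. Hence, for each $\Lambda$, (S3) holds far enough along the subsequence.
\end{proof}

\subsection{Proof of Lemma \ref{l:control}}
For a tangent vector $v$ we write $|v|_i=|df^iv|$. We first prove the standard fact that one direction can be moved to another when \eqref{e:dom} fails.

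\begin{lemma}\label{l:exchange}
For every $\eps\in(0,1)$ there is $m$ such that, whenever non-zero vectors $u,w\in T_xM$ violate \eqref{e:dom}, some $T\in\cT_{\eps,m+1}(x)$ sends $\R u$ to $\R w$.
\end{lemma}

\begin{proof}
Let $d_i(v,v')$ be the sine of the angle between $df^iv$ and $df^iv'$. It is symmetric and at most $|v-v'|_i/|v|_i$. If the sine of the angle between two lines is less than $\eps$, some $S$ with $\|S-I\|<\eps$ maps the first to the second: project the first line orthogonally to the second, and fix its orthogonal complement. So it suffices to find non-zero vectors $u=v_0,v_1,\dots,v_{m+1}=w$ in $T_xM$ with $d_i(v_i,v_{i+1})<\eps$ for $0\le i\le m$.

Assume $|u|=|w|=1$, so that $|u|_m<2|w|_m$. If $d_i(u,w)<\eps$ for some $0\le i\le m$, we pass from $u$ to $w$ at that step. Otherwise $|u+tw|_i\ge\eps t|w|_i$ for all $t>0$ and $0\le i\le m$. For $1\le i\le m$ put
\[
v_i=u+t_iw,\qquad t_i=\delta(1+\delta)^{i-1},\qquad \delta=\eps^2/2 .
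\]
Then $d_0(v_0,v_1)\le\delta<\eps$, and $d_i(v_i,v_{i+1})\le\delta/\eps<\eps$ for $0<i<m$. Finally $d_m(v_m,w)\le|u|_m/(t_m|w|_m)<2/t_m$, which is less than $\eps$ once $m$ is large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:control}]
Fix a line $L\subset T_zM$. Let $Y_\ell$ be the set of non-zero vectors on the lines $TL$ with $T\in\cT_{\eps,\ell}(z)$. These sets are open and increase with $\ell$. We claim that $Z=T_zM\setminus\bigcup_\ell Y_\ell$ is $\{0\}$.

Suppose not, and take $m$ from Lemma \ref{l:exchange}. For $u\in Y_\ell$ and $w\in Z\setminus\{0\}$ we have
\begin{equation}\label{e:slow}
\frac{|w|_{i+m}}{|w|_i}\le\frac12\,\frac{|u|_{i+m}}{|u|_i}\qquad\text{for all } i\ge\ell .
\end{equation}
Indeed, otherwise we could send $L$ to $\R\,df^iu$ in the first $i$ steps and then apply Lemma \ref{l:exchange} at $f^i(z)$, obtaining $w\in Y_{i+m+1}$.

By \eqref{e:slow}, $|w|_{\ell+jm}/|u|_{\ell+jm}\to0$ as $j\to\infty$. Hence no $u\in Y_\ell$ is a linear combination of elements of $Z$. This shows that $Z$ is a linear subspace, and it is proper because $L\not\subset Z$. Let $F$ be any complement of $Z$. Its unit sphere is compact and is covered by the $Y_\ell$, so it lies in one of them. Then \eqref{e:slow} says that $df^iZ\oplus df^iF$ satisfies \eqref{e:dom} for all large $i$.

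Given $x\in\omega(z)$, pass to a limit of these pairs of subspaces along times $i\to\infty$ with $f^i(z)\to x$. All forward and backward iterates of the limit pair satisfy \eqref{e:dom}. In particular its two subspaces are complementary. Thus every orbit of $\omega(z)$ carries a dominated splitting, with the same $m$ and the same dimensions. Such splittings are unique and depend continuously on the point \cite[Appendix B.1]{BDV}, so they form a dominated splitting over $\omega(z)$. This contradiction proves the claim.

Now let $L$ vary. The sets of pairs $(L,TL)$ with $T\in\cT_{\eps,\ell}(z)$ are open and increase with $\ell$. By the claim they cover the compact space of pairs of lines, so one of them is the whole space.
\end{proof}

\subsection{Proof of Lemma \ref{l:spectrum}}
\begin{proof}
We have $\|\Phi_k^{-1}\|\to\infty$ and $\|\Phi_k^{-1}|_{E^u}\|\to0$. Along a subsequence, $\Phi_k^{-1}/\|\Phi_k^{-1}\|$ converges to a map $X\ne0$ which preserves $E^s$ and vanishes on $E^u$.

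On the vector space $\mathcal L=\{T\in\mathrm{End}(V):TE^u\subset E^s\}$, the rational function $T\mapsto\tr(T^{-1}X)$ is not identically zero. To see this, choose bases $(e_1,e_2)$ and $(e_1',e_2')$ of $E^s$ with $Xe_1=e_1'$ and $Xe_2\in\R e_2'$, and let $e_3$ span $E^u$. The function takes the value $1$ at the map $(e_1,e_2,e_3)\mapsto(e_1',e_3,e_2')$. Since $\cT\cap\mathcal L$ is open in $\mathcal L$ and non-empty, it contains a map $T$ with $\tr(T^{-1}X)\ne0$.

For this $T$ we have $|\tr((\Phi_kT)^{-1})|\to\infty$, so some eigenvalue $\nu_k$ of $\Phi_kT$ tends to zero. The diagonal block of $T$ on $E^u$ vanishes, so $\tr(\Phi_kT)$ involves only $\Phi_k|_{E^s}$ and tends to zero. The other two eigenvalues therefore satisfy
\[
\alpha_k+\beta_k\to0,\qquad |\alpha_k\beta_k|\ge|\det T|/|\nu_k|\to\infty .
\]
Hence both $|\alpha_k|$ and $|\beta_k|$ tend to infinity.
\end{proof}

\section{Creation of a heterodimensional cycle}\label{s:cycle}

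\subsection{Setting for the proof of Proposition \ref{p:cycle}}
We take $\eps<1/30$, small in terms of $f$ and $\cU$ alone, as required at the end of the proof of Lemma \ref{l:layers}. Let $K\ge1$ bound the norms of $df$ and $df^{-1}$. Given $\ell$ and $\kappa$, put
\[
D=(2K)^\ell,\qquad C=2D^2,\qquad \Lambda=2\kappa C^3 .
\]
Let $P$ and $Q$ be as in the proposition. We keep the notation $n$, $A$, $T$ of (S1)--(S3), put $A_i=df(f^i(Q))$, and write $v=v^s+v^u$ in $V=T_QM=E^s\oplus E^u$. By \eqref{e:T}, the elements of $\cT_{\eps,\ell}(Q)$ and their inverses have norm at most $C$.

We work in exponential charts at the points of $\cO(Q)$. Cutting off the nonlinear part of $f$ in small balls, we may assume that $f=A_i$ near $f^i(Q)$ for every $i$. This change is arbitrarily $C^1$-small, so it keeps the homoclinic relation, and it does not affect the $A_i$. Fix a box
\[
N=\{v\in V:|v^s|\le a,\ |v^u|\le a\}
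\]
so small that $N,f(N),\dots,f^{n-1}(N)$ are disjoint and lie where $f$ is linear. Then $f^n=A$ on $N$. Here is the perturbation we use.

\begin{lemma}\label{l:layers}
For all small $r>0$ and every $T'\in\cT_{\eps,\ell}(Q)$ there is a diffeomorphism $h$ of $V$ with $h(-v)=-h(v)$ and
\[
h(v)=\begin{cases}
Tv & \text{if } |v|\le r/C,\\
T'v & \text{if } |v|=r,\\
v & \text{if } |v|\ge Cr,
\end{cases}
\]
and there is $g\in\cU$ with $g^n=A\circ h$ on $N$. Moreover $g=f$ on $\cO(Q)$ and outside the $Cr$-neighborhood of $\cO(Q)$.
\end{lemma}

\begin{proof}
Let $S_i$ and $S_i'$ represent $T$ and $T'$ as in \eqref{e:T}. Fix a smooth function $\rho:[0,\infty)\to[0,1]$ with $\rho=1$ on $[0,1]$, $\rho=0$ on $[2,\infty)$ and $|\rho'|\le2$. For $0\le i<\ell$ define an odd map of $T_{f^i(Q)}M$ by
\[
h_i(v)=v+\rho\Big(\frac{|v|}{Dr}\Big)(S_i'-I)v+\rho\Big(\frac{2D|v|}{r}\Big)(S_i-S_i')v .
\]
For any $s>0$ and any linear map $X$, the derivative of $v\mapsto\rho(|v|/s)Xv$ has norm at most $5\|X\|$. Hence $\|dh_i-I\|\le15\eps<1/2$, and $h_i$ is a diffeomorphism. It equals $S_i$ for $|v|\le r/(2D)$, it equals $S_i'$ for $r/D\le|v|\le Dr$, and it is the identity for $|v|\ge2Dr$. A product of at most $\ell$ factors $A_iS_i$, $A_iS_i'$ or $A_i$ changes norms by a factor between $1/D$ and $D$. Therefore
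\[
h=(df^\ell(Q))^{-1}\circ A_{\ell-1}\circ h_{\ell-1}\circ\cdots\circ A_0\circ h_0
\]
has the three stated forms.

For small $r$ the support of $h_i$ lies in the interior of $f^i(N)$. Let $\phi$ be $h_i$ on $f^i(N)$ for $0\le i<\ell$ and the identity elsewhere, and put $g=f\circ\phi$. Then $g^n=A\circ h$ on $N$. As $r\to0$, the map $\phi$ tends uniformly to the identity, and its derivative in the exponential charts stays within $15\eps$ of $I$. So $g\in\cU$ for small $r$, provided $\eps$ is small in terms of the original $f$ and $\cU$.
\end{proof}

\subsection{Proof of Proposition \ref{p:cycle}}
\begin{proof}
Since $P$ and $Q$ are homoclinically related, $W^u(P)$ contains a point $y\ne0$ of $E^s\cap N$. Likewise $W^s(P)$ crosses $E^u$ transversally in the interior of $N$, so it contains a disc
\[
\Delta=\{\xi+\psi(\xi):\xi\in E^s,\ |\xi|\le b\}\subset N,
\]
where $0<b\le a$ and $\psi$ is continuous with values in $E^u$. The backward orbit of $y$, the forward orbit of $\Delta$ and $\cO(P)$ together form a compact set disjoint from $\cO(Q)$. For small $r$, the map $g$ of Lemma \ref{l:layers} equals $f$ near this set, so
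\[
y\in W^u(P,g)\qquad\text{and}\qquad\Delta\subset W^s(P,g).
\]

Put $B=AT$. By (S3), $B$ has a stable line $L$, with eigenvalue $\nu$ satisfying $|\nu|<1/\Lambda$, and an unstable plane $F$. Take $r=|A^ky|$, with $k$ so large that the above applies and $R:=\kappa Cr<b$. By (S1) there is $T'\in\cT_{\eps,\ell}(Q)$ with
\[
T'A^ky\in TL .
\]
Let $h$ and $g$ be given by Lemma \ref{l:layers}, and consider the diffeomorphism $G=A\circ h$ of the whole space $V$. It equals $B$ near $0$, so $Q$ is a hyperbolic periodic point of $g$ of index two. It remains to show that $W^s(Q,g)$ contains $y$ and that $W^u(Q,g)$ meets $\Delta$.

\smallskip
\noindent\emph{The stable manifold contains $y$.}
For $0\le j<k$, (S2) gives $|A^jy|\ge\Lambda r\ge Cr$. Hence $G^k(y)=A^ky$. This vector has norm $r$, and $T^{-1}T'A^ky\in L$, so
\[
G^{k+1}(y)=AT'A^ky=B(T^{-1}T'A^ky)=\nu\,T^{-1}T'A^ky .
\]
This is a vector of $L$ of norm at most $C^2r/\Lambda\le r/C$. From then on $G$ multiplies it by $\nu$ at each step. The whole forward orbit stays in $N$, so $y\in W^s(Q,g)$.

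\smallskip
\noindent\emph{The unstable manifold meets $\Delta$.}
Let $W\subset V$ be the unstable manifold of $0$ for $G$. It is connected, and $W=-W$ because $G$ is odd. By (S2), the ball $\{|v|\le Cr\}$ lies in $\{|v^s|\le R,\ |v^u|\le R\}$. Since $h$ is a bijection fixing every point outside this ball, it preserves every set containing the ball. We draw three conclusions.
\begin{itemize}
\item[(a)] $G$ maps the neighborhood $\{|v^s|\le R\}$ of $0$ into itself, so this set contains $W$.
\item[(b)] $G^{-1}$ maps $\{|v^u|\le a\}$ into itself.
\item[(c)] $G=A$ on $\{|v^u|>R\}$, so $|v^u|$ tends to infinity along forward orbits starting there.
\end{itemize}

Next we find a point of $W$ in the region (c). Give $F$ the norm $\|w\|_*=\sup_{j\ge0}|B^{-j}w|$. The corresponding operator norm of $B|_F$ is at least its spectral radius, which exceeds $\Lambda$. So there is $w\in F$ with $\|w\|_*=r/C$ and $\|Bw\|_*>\Lambda r/C$. As $\|Bw\|_*=\max\{|Bw|,\|w\|_*\}$, we get
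\[
|Bw|>\Lambda r/C\ge2R .
\]
All the vectors $B^{-j}w$, $j\ge0$, lie in the ball of radius $r/C$, where $G=B$, and they tend to $0$. Thus $Bw\in W$, and (a) gives $|(Bw)^u|>R$.

By (c) and the symmetry of $W$, the coordinate $v^u\in E^u\cong\R$ is unbounded above and below on $W$. By (a), the continuous function $v\mapsto v^u-\psi(v^s)$ is defined on all of $W$. It takes both signs because $\psi$ is bounded. Since $W$ is connected, it vanishes at some point $q$, and $q\in W\cap\Delta$. By (a) and (b), the backward $G$-orbit of $q$ stays in $N$, where $G=g^n$. Hence $q\in W^u(Q,g)\cap W^s(P,g)$, which completes the cycle.
\end{proof}

\end{document}
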